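\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}

\title{The exact convergence rate of locally optimal spectral approximations in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local error of the multiscale spectral generalized finite element method is a Kolmogorov $n$-width $d_n$ of $A$-harmonic functions. It is known to be at most $\exp(-cn^{1/(d-1)})$, with a constant $c$ that degenerates with the contrast. In this paper, the true size of $d_n$ is determined in every dimension $d\ge3$, for log-normal coefficients with twice differentiable realizations and for an arbitrary Lipschitz subdomain and oversampling domain. First, $n^{-1/(d-1)}\log(1/d_n)$ is shown to converge almost surely to an explicit negative power of the conformal capacity of the oversampling region. The limit does not depend on the mean, the variance or the correlation length of the field. Second, the main part of the proof is a lower bound for $d_n$, so no choice of local spaces can do better. Finally, the randomness is shown to be essential: the formula is false for the Laplacian, and an arbitrarily weak random perturbation can reduce the rate by an arbitrarily large factor.
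\end{abstract}

\section{Introduction}\label{sec-1}
Elliptic equations with heterogeneous coefficients describe flow in porous rock and the response of composite materials. In the first application the permeability is commonly modelled as a log-normal random field \cite{CST}. Multiscale methods solve such problems in coarse spaces assembled from local, coefficient-adapted functions. Their cost is governed by the number of local functions needed for a given accuracy.

The smallest possible number is attained by the multiscale spectral generalized finite element method (MS-GFEM) of Babu\v{s}ka and Lipton \cite{BL}. On a subdomain $\omega$, it approximates the functions that are $A$-harmonic on a larger oversampling domain $\omega^*$ by the leading singular vectors of a compact operator. The local error with $n$ functions is then a Kolmogorov $n$-width $d_n$. Ma, Scheichl and Dodwell \cite{MSD} built the partition of unity into this operator, and we use their version.

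A sequence of upper bounds for $d_n$ has been obtained for $L^\infty$-coefficients with eigenvalues in $[\alpha,\beta]$. The first was $\exp(-n^{1/(d+1)-\epsilon})$ \cite{BL}. In \cite{MSD} the $\epsilon$ was removed and the influence of the oversampling size was estimated. That paper also asked for an explanation of the nearly contrast-independent rates observed in \cite{BLSS}. Ma \cite{Ma} raised the exponent to $1/d$ and conjectured $1/(d-1)$. The conjecture has now been proved. For concentric cubes with side ratio three, Hauck, Ma and Peterseim \cite{HMP} obtain
\begin{equation}\label{eq:HMP}
d_n\le \exp\big(-c\sqrt{\alpha/\beta}\,(n+1)^{1/(d-1)}\big),\qquad c\approx0.006,
\end{equation}
for the width of \cite{BL}. They use a determinant argument of Li and Wang \cite{LW}, and they report an earlier proof of this exponent by Jin.

The exponent is therefore settled, but the rate is not. An upper bound cannot tell how many functions are really needed, or what is really gained by oversampling. These questions ask for the limit of $n^{-1/(d-1)}\log(1/d_n)$. For holomorphic functions this is a classical problem of Kolmogorov. It was solved in terms of condenser capacities in one variable (see Widom \cite{Widom}) and by Nivoche \cite{Niv} in several variables. For harmonic functions in dimension $d\ge3$, exact asymptotics are available in separable geometries such as balls and spheroids \cite{SZ}. We know of no result of this kind for a general pair of domains, with either constant or variable coefficients.

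In this paper we solve the problem for almost every coefficient. For a log-normal field with $C^2$ realizations and a polynomial lower bound on its spectrum, we prove that almost surely
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\frac{\log(1/d_n)}{n^{1/(d-1)}}=\big(\gamma_d\Capa(\omega,\omega^*)\big)^{-1/(d-1)}.
\end{equation}
Here $\Capa$ is the conformal capacity and $\gamma_d$ is an explicit constant, with $\gamma_3=1/(4\pi)$. First, this gives the exact dependence of the rate on the oversampling region, and it shows that the rate does not depend on the contrast of the field at all. For the cubes in \eqref{eq:HMP} with $d=3$, the limit lies between $0.79$ and $1.10$. Second, \eqref{eq:intro} is a lower bound as well as an upper bound. The lower bound is the main new result. Finally, \eqref{eq:intro} is not a perturbation of a formula for constant coefficients. We give domains on which the Laplacian has a much higher rate.

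The proof studies the equation conjugated by an exponential weight $e^{k\varphi}$. The conjugated operator has $O(k^{d-1})$ exponentially small singular values. We show that the densities of the corresponding right and left singular vectors differ by a multiple of the $d$-Laplacian of $\varphi$, whatever the realization. We then show that, for a random coefficient, the two densities cannot overlap. If $\varphi$ is the capacity potential, both densities must therefore vanish in the oversampling region, and each remaining singular vector carries a signal across it. The second step adapts ideas of Hager and Sj\"ostrand \cite{HS} and Sj\"ostrand \cite{Sj} on randomly perturbed non-self-adjoint operators, namely the Schur complement reduction and the use of point masses as test potentials. In \cite{Sj} a symmetry makes the two densities equal. Here they are not equal, and their difference produces the capacity. Our upper bound, like those of \cite{LW,HMP}, estimates products of singular values.

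The paper proceeds as follows. Section~\ref{sec-2} describes the setting and states the main theorem. The weighted operator is analysed for a fixed coefficient in section~\ref{sec-3}, and the randomness is used in section~\ref{sec-4}. The theorem is proved in section~\ref{sec-5}. Section~\ref{sec-6} treats balls, cubes and the Laplacian.

\section{The MS-GFEM in random media}\label{sec-2}
Let $d\ge3$ and let $\omega\Subset\omega^*\subset\R^d$ be bounded Lipschitz domains. For a symmetric, uniformly elliptic coefficient $A$, put $a_D(u,v)=\int_DA\nabla u\cdot\nabla v\,dx$ and $\|u\|_{a,D}^2=a_D(u,u)$. Let $\chi\in C^1(\overline\omega)$ be the partition of unity function of $\omega$. It is positive in $\omega$ and vanishes on $\partial\omega$. Following \cite{MSD}, define
\[
\begin{aligned}
H_A(\omega^*)&=\{v\in H^1(\omega^*):a_{\omega^*}(v,w)=0\ \ \forall w\in H^1_0(\omega^*)\},\\
H_{A,0}(\omega^*)&=\{v\in H_A(\omega^*):a_\omega(\chi v,\chi)=0\},
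\end{aligned}
\]
and
\begin{equation}\label{eq:width}
d_n=\inf_{\substack{Q\subset H^1_0(\omega)\\ \dim Q=n}}\ \sup_{v\in H_{A,0}(\omega^*)}\ \inf_{w\in Q}\frac{\|\chi v-w\|_{a,\omega}}{\|v\|_{a,\omega^*}}.
\end{equation}
We write $s_1\ge s_2\ge\cdots$ for the singular values of a compact operator. By \cite[section 3.1]{MSD},
\begin{equation}\label{eq:cacc}
\|\chi v\|_{a,\omega}^2=\int_\omega(A\nabla\chi\cdot\nabla\chi)\,v^2\,dx\qquad\forall v\in H_A(\omega^*),
\end{equation}
and $d_n$ is the singular value $s_{n+1}$ of $v\mapsto\chi v$ on $H_{A,0}(\omega^*)$, taken with the energy norms. The local space of the MS-GFEM attains the infimum in \eqref{eq:width}.

\begin{assumption}\label{ass}
The coefficient is $A=e^gA_0$. Here $A_0$ is a smooth deterministic field of symmetric positive definite matrices, and $g$ is a Gaussian random field on $\R^d$ with $C^2$ realizations. For some integer $s_0$, the Cameron--Martin space $\mathcal H$ of $g$ contains $C_c^\infty(\R^d)$, and $\|w\|_{\mathcal H}\le C\|w\|_{H^{s_0}}$ for all $w\in C_c^\infty(\R^d)$.
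\end{assumption}

The mean of $g$ may be any $C^2$ function. For a stationary covariance, the last condition holds if the spectral density is at least $c(1+|\xi|)^{-2s_0}$. All Mat\'ern fields with smoothness $\nu>2$ are admissible. We refer to \cite{Bog} for Gaussian measures.

Write $|v|_x=(A_0(x)v\cdot v)^{1/2}$ and $d\mu=(\det A_0)^{-1/2}dx$. The \emph{conformal capacity} is
\[
\Capa(\omega,\omega^*)=\inf\E(\varphi),\qquad \E(\varphi)=\int|\nabla\varphi|_x^d\,d\mu .
\]
The infimum is over smooth $\varphi$ that equal $0$ near $\overline\omega$ and $1$ near $\R^d\setminus\omega^*$. The energy $\E$ is unchanged if $A_0$ is multiplied by a positive scalar function. For scalar coefficients it is simply $\int|\nabla\varphi|^d\,dx$. Let $\mathsf v_{d-1}$ be the volume of the unit ball of $\R^{d-1}$, and put $\gamma_d=\mathsf v_{d-1}/(2\pi)^{d-1}$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, with probability one,
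\begin{equation}\label{eq:main}
\lim_{k\to\infty}\frac{\#\{n\ge0:d_n\ge e^{-k}\}}{k^{d-1}}=\gamma_d\Capa(\omega,\omega^*).
\end{equation}
Equivalently, \eqref{eq:intro} holds with probability one.
\end{theorem}

\begin{remark}
In three dimensions, a local tolerance $\epsilon$ is thus reached with
\[
n=\frac{1+o(1)}{4\pi}\,\Capa(\omega,\omega^*)\log^2(1/\epsilon)
\]
functions, and no smaller space reaches it. The theorem also holds for the width of the restriction operator used in \cite{BL,HMP}; see Lemma~\ref{lem:red}.
\end{remark}

\begin{remark}
The theorem is asymptotic. We do not estimate how large $n$ must be, and this threshold may depend on the contrast and the correlation length. The assumption excludes discontinuous coefficients and fields with analytic realizations.
\end{remark}

It is convenient to work without boundaries. Place $\overline{\omega^*}$ inside a fundamental cell of a large flat torus $\T$, and modify $A_0$ outside $\overline{\omega^*}$ so that it is smooth and positive definite on $\T$. Replace $g$ by $\zeta_1g+\zeta_2g_0$, where $g_0$ is an independent periodic Mat\'ern field with $C^2$ realizations. The smooth cutoff $\zeta_1$ is supported in the cell and equals $1$ near $\overline{\omega^*}$. The smooth cutoff $\zeta_2$ vanishes on $\overline{\omega^*}$. They are chosen so that the interiors of $\{\zeta_1=1\}$ and $\{\zeta_2=1\}$ cover $\T$. This does not change $d_n$. After increasing $s_0$, a partition of unity gives
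\begin{equation}\label{eq:CM}
\|w\|_{\mathcal H}\le C\|w\|_{H^{s_0}(\T)}\qquad\forall w\in C^\infty(\T).
\end{equation}

Fix a smooth function $W\ge0$, $W\not\equiv0$, that vanishes on $\overline{\omega^*}$. The operator $\mathcal A=-\Div A\nabla+W$ is positive definite on $L^2(\T)$. So is its Liouville transform
\begin{equation}\label{eq:L}
\begin{gathered}
L=e^{-g/2}\mathcal Ae^{-g/2}=-\Div A_0\nabla+q(g),\\
q(g)=\tfrac12\Div(A_0\nabla g)+\tfrac14|\nabla g|_x^2+We^{-g}.
\end{gathered}
\end{equation}
For $D\subset\omega^*$, let $R_D:H_A(\omega^*)\to L^2(D)$ be the restriction, where $H_A(\omega^*)$ carries the $H^1$ norm. Put $Y=\T\setminus\overline{\omega^*}$.

\begin{lemma}\label{lem:red}
Let $X\Subset\omega\Subset X'\Subset\omega^*$ be open. Let $Y'\supset\T\setminus\omega^*$ be open and disjoint from $X'$. For every realization there is a constant $C$ such that, for all $n$,
\[
C^{-1}s_{n+2}(\one_XL^{-1}\one_Y)\le d_n\le Cs_{n+1}(R_{X'})\le C^2s_{n+1}(\one_{X'}L^{-1}\one_{Y'}).
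\]
The same holds for the width of the restriction $H_A(\omega^*)/\R\to H_A(\omega)/\R$ in the energy norms.
\end{lemma}
\begin{proof}
The space $H_{A,0}(\omega^*)$ has codimension one in $H_A(\omega^*)$, and on it the energy norm is equivalent to the $H^1$ norm. By the Poincar\'e inequality and \eqref{eq:cacc},
\[
c\|v\|_{L^2(X)}\le\|\chi v\|_{a,\omega}\le C\|v\|_{L^2(X')}.
\]
Hence $c\,s_{n+2}(R_X)\le d_n\le Cs_{n+1}(R_{X'})$. For the second width, use functions of mean zero on $\omega$, together with the Poincar\'e and Caccioppoli inequalities.

If $f\in L^2(Y)$, then $\mathcal A^{-1}f$ is $A$-harmonic in $\omega^*$. So $\one_X\mathcal A^{-1}\one_Y$ factors through $R_X$. Conversely, let $\zeta\in C_c^\infty(\omega^*)$ equal $1$ near $\T\setminus Y'$. For $v\in H_A(\omega^*)$, the function $f=\mathcal A(\zeta v)$ is supported in $Y'$ and satisfies $\|f\|_{L^2}\le C\|v\|_{H^1}$. So $R_{X'}$ factors through $\one_{X'}\mathcal A^{-1}\one_{Y'}$. Finally, $L^{-1}=e^{g/2}\mathcal A^{-1}e^{g/2}$.
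\end{proof}

\section{Singular values of the weighted operator}\label{sec-3}
This section is deterministic. We fix $R\ge1$ and consider any $g$ with $\|g\|_{C^2(\T)}\le R$. All estimates are uniform in such $g$, but they may depend on $R$ and on the smooth functions involved. Unmarked norms are $L^2(\T)$ norms or operator norms on this space.

For a real weight $\varphi\in C^\infty(\T)$, a large parameter $k$ and $h=1/k$, define
\[
L_\varphi=h^2e^{-k\varphi}Le^{k\varphi},\qquad G_\varphi=L_\varphi^{-1}.
\]
Note that $L_\varphi^*=L_{-\varphi}$. With $D=-i\nabla$ we have $L_\varphi=P_1-iP_2+h^2q(g)$, where
\[
P_1=-h^2\Div A_0\nabla-|\nabla\varphi|_x^2,\qquad P_2=A_0\nabla\varphi\cdot hD+hD\cdot A_0\nabla\varphi
\]
are symmetric. Their principal symbols are
\[
p_1=|\xi|_x^2-|\nabla\varphi|_x^2,\qquad p_2=2A_0\nabla\varphi\cdot\xi,
\]
and we put $p=p_1-ip_2$.

Let $0<\sigma_1\le\sigma_2\le\cdots$ be the singular values of $L_\varphi$. Choose real orthonormal bases with $L_\varphi u_j=\sigma_jv_j$ and $L_\varphi^*v_j=\sigma_ju_j$. Let $N(t)=\#\{j:\sigma_j\le t\}$. By ellipticity,
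\begin{equation}\label{eq:ell}
\sum_{|\alpha|\le2}\|(hD)^\alpha u\|\le C(\|L_\varphi u\|+\|u\|),\qquad\text{and hence}\qquad N(1)\le Ck^d .
\end{equation}
For $\delta>0$ put
\[
N_\delta=N(e^{-\delta k}),\qquad U_\delta=\operatorname{span}\{u_j:j\le N_\delta\},\qquad V_\delta=\operatorname{span}\{v_j:j\le N_\delta\}.
\]
The orthogonal projection onto a subspace $U$ is written $\Pi_U$.

\subsection{The number of small singular values}
Recall that $\varphi$ is a Morse function if all its critical points are nondegenerate.

\begin{lemma}\label{lem:count}
If $\varphi$ is a Morse function, then $N(t)\le C(t^2k^d+k^{d-1})$ for $0<t\le1$. For any $\psi\in C^\infty(\T)$, one constant serves for all weights $\varphi+s\psi$ with $|s|$ small.
\end{lemma}
\begin{proof}
Take a partition $\sum_l\zeta_l^2=1$ with bounded overlap. Each $\zeta_l$ is supported in a cube of side comparable to $\sqrt h$ with centre $x_l$, and $|\partial^\alpha\zeta_l|\le Ch^{-|\alpha|/2}$. Let $u$ belong to the span of the $u_j$ with $\sigma_j\le t$. Commuting $L_\varphi$ with $\zeta_l$ and freezing the coefficients at $x_l$ cause errors of order $\sqrt h$ in the norm on the left of \eqref{eq:ell}. Therefore
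\[
\sum_l\|p(x_l,hD)\zeta_lu\|^2\le\tfrac12\tau^2\|u\|^2,\qquad \tau^2=C_1(t^2+h),
\]
with $C_1\ge1$.

Expand $\zeta_lu$ in a Fourier series on its cube. The frequencies $\xi$ of $hD$ form a lattice with spacing comparable to $\sqrt h$. If all coefficients with $|p(x_l,\xi)|\le\tau$ vanish, the last inequality forces $u=0$. So $N(t)$ is at most the number of pairs $(l,\xi)$ with $|p(x_l,\xi)|\le\tau$. Each pair occupies a phase space box of volume comparable to $h^d$, on which $|p|\le C\tau$. Thus
\[
N(t)\le Ck^d\,\big|\{(x,\xi):|p(x,\xi)|\le C\tau\}\big|.
\]

Fix $x$ and put $b=|\nabla\varphi(x)|_x$. In coordinates that are orthonormal for $A_0(x)$, we have $p_1=|\xi|^2-b^2$ and $p_2=2b\xi_1$. If $b^2\ge\tau$, the set of $\xi$ with $|p|\le C\tau$ has volume at most $C(\tau/b)\,\tau b^{d-3}$. If $b^2<\tau$, its volume is at most $C\tau^{d/2}$. For a Morse function, $\int b^{d-4}dx<\infty$ and $|\{b^2<\tau\}|\le C\tau^{d/2}$, and both bounds are stable under small perturbations. The total volume is therefore at most $C\tau^2$.
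\end{proof}

\subsection{A trace formula}
Fix $f\in C_c^\infty(\R)$ that equals $1$ on $[0,1]$, vanishes on $[4,\infty)$ and is nonincreasing on $[0,\infty)$. For $0<\eta\le1/2$ put $f_\eta(\lambda)=f(\lambda/\eta^2)$ and
\[
\mathcal D_\eta(\varphi)=\sum_j\int_{\sigma_j}^\infty f_\eta(t^2)\,\frac{dt}t .
\]
Then
\begin{equation}\label{eq:Dlog}
\sum_j\log^+(\eta/\sigma_j)\le\mathcal D_\eta(\varphi)\le\sum_j\log^+(2\eta/\sigma_j).
\end{equation}

\begin{lemma}\label{lem:trace}
For every $\varphi\in C^\infty(\T)$,
\[
\lim_{\eta\to0}\ \limsup_{k\to\infty}\Big|k^{-d}\mathcal D_\eta(\varphi)-\frac{\gamma_d}d\E(\varphi)\Big|=0.
\]
\end{lemma}
\begin{proof}
The eigenvalues of $L$ satisfy $\lambda_j\ge cj^{2/d}$, so \eqref{eq:Dlog} gives $\mathcal D_\eta(0)\le C\eta^{d/2}k^d$. We differentiate along the weights $s\varphi$, $0\le s\le1$. Write $M=L_{s\varphi}$, and let $P_i$ and $p_i$ refer to the weight $s\varphi$. Since $\partial_sM=k(M\varphi-\varphi M)$, first-order perturbation theory gives
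\[
\partial_s\sigma_j=k\sigma_j\big((\varphi u_j,u_j)-(\varphi v_j,v_j)\big)
\]
along the analytic branches of singular values. Hence
\begin{equation}\label{eq:deriv}
\frac d{ds}\mathcal D_\eta(s\varphi)=k\tr\Big(\varphi\big(f_\eta(MM^*)-f_\eta(M^*M)\big)\Big).
\end{equation}

First we remove the potential. The operators $f_\eta(M^*M)$ and $f_\eta(MM^*)$ are the diagonal blocks of a fixed $C_c^\infty$ function of the self-adjoint operator $\left(\begin{smallmatrix}0&M^*\\M&0\end{smallmatrix}\right)$. Deleting $h^2q(g)$ therefore changes them by $O(h^2)$ in norm. By \eqref{eq:ell} they have rank $O(k^d)$, both before and after the deletion. So the trace in \eqref{eq:deriv} changes by $O(k^{d-2})$, and we may take $M=P_1-iP_2$.

Now $MM^*$ and $M^*M$ have Weyl symbols $p_1^2+p_2^2\pm h\{p_1,p_2\}+O(h^2)$, where $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. We use the semiclassical functional calculus \cite[Chapters 8 and 9]{DS}, \cite[Chapter 14]{Zw}. For a self-adjoint elliptic semiclassical differential operator $Q$ with Weyl symbol $Q_0+hQ_1+O(h^2)$, and for $F\in C_c^\infty(\R)$, it gives
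\[
\tr(\varphi F(Q))=(2\pi h)^{-d}\Big(\iint\varphi\,\big(F(Q_0)+hF'(Q_0)Q_1\big)\,dx\,d\xi+O(h^2)\Big).
\]
Consequently, uniformly in $s$,
\[
k^{-d}\frac d{ds}\mathcal D_\eta(s\varphi)=\frac2{(2\pi)^d}\iint\varphi\,f_\eta'(p_1^2+p_2^2)\{p_1,p_2\}\,dx\,d\xi+O(h).
\]

Put $\Theta(y_1,y_2)=-\int_{y_1}^\infty f_\eta'(t^2+y_2^2)\,dt$. This function lies between $0$ and $C/\eta$, and it vanishes unless $y_1\le2\eta$ and $|y_2|\le2\eta$. In particular, $\Theta(p_1,p_2)$ has compact support in $\xi$. We have $f_\eta'(p_1^2+p_2^2)\{p_1,p_2\}=\{\Theta(p_1,p_2),p_2\}$. Integration by parts turns the double integral into
\[
\iint\Theta(p_1,p_2)\{p_2,\varphi\}\,dx\,d\xi=2s\int|\nabla\varphi|_x^2\Big(\int\Theta(p_1,p_2)\,d\xi\Big)dx .
\]

Fix $x$ with $b=s|\nabla\varphi|_x>0$, and use the coordinates from the proof of Lemma~\ref{lem:count}. For $y_1\le-2\eta$ we have $\int\Theta(y_1,y_2)\,dy_2=\pi$. As $\eta\to0$, the support of $\Theta(p_1,p_2)$ shrinks to the ball of radius $b$ in the plane $\xi_1=0$. Hence
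\[
\int\Theta(p_1,p_2)\,d\xi\longrightarrow(\det A_0)^{-1/2}\,\frac{\pi}{2b}\,\mathsf v_{d-1}b^{d-1}.
\]
The same description of the support shows that $b\int\Theta(p_1,p_2)\,d\xi$ is bounded uniformly in $x$, $s$ and $\eta$. So the leading term of $k^{-d}\frac d{ds}\mathcal D_\eta(s\varphi)$ converges boundedly to $\gamma_ds^{d-1}\E(\varphi)$. Integrating in $s$ proves the lemma.
\end{proof}

\subsection{The location of the singular vectors}
Define the $d$-Laplacian by
\[
\Delta_d\varphi=\Div\big((\det A_0)^{-1/2}|\nabla\varphi|_x^{d-2}A_0\nabla\varphi\big).
\]
Since $d\ge3$, it depends continuously on $\varphi\in C^2(\T)$, and
\begin{equation}\label{eq:var}
\E(\varphi+s\psi)=\E(\varphi)-sd\int\psi\,\Delta_d\varphi\,dx+O(s^2).
\end{equation}
The next lemma compares the spatial densities of $U_\delta$ and $V_\delta$.

\begin{lemma}\label{lem:index}
Let $\varphi$ be a Morse function and let $\psi\in C^\infty(\T)$ be real. For all small $\delta>0$,
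\[
\limsup_{k\to\infty}\Big|k^{1-d}\tr\big(\psi(\Pi_{U_\delta}-\Pi_{V_\delta})\big)-\gamma_d\int\psi\,\Delta_d\varphi\,dx\Big|\le C\sqrt\delta,
\]
where $C$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
Let $G(s)=G_{\varphi+s\psi}=e^{-sk\psi}G_\varphi e^{sk\psi}$, and put
\[
F(s)=\sum_j\big(\log s_j(G(s))-\delta k\big)^+=\sup_{m\ge0}\Big(\log\big\|{\textstyle\bigwedge^m}G(s)\big\|-m\delta k\Big).
\]
The family $G(s)$ is entire in $s$, and imaginary shifts of $s$ act by unitary conjugation. By the three lines theorem, $F$ is convex.

Near $s=0$, the function
\[
\log\big|\det\big((G(s)v_j,u_i)\big)_{i,j\le N_\delta}\big|-N_\delta\,\delta k
\]
is a differentiable minorant of $F$, and it equals $F$ at $s=0$. Its derivative there is $k\tr(\psi(\Pi_{V_\delta}-\Pi_{U_\delta}))$. By convexity,
\begin{equation}\label{eq:subgrad}
sk\tr\big(\psi(\Pi_{V_\delta}-\Pi_{U_\delta})\big)\le F(s)-F(0)\qquad\text{for all real }s.
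\end{equation}

For small $|s|$ and large $k$, Lemma~\ref{lem:count} for the weight $\varphi+s\psi$ gives
\[
0\le\mathcal D_\eta(\varphi+s\psi)-F(s)=\int_{e^{-\delta k}}^{2\eta}f_\eta(t^2)N(t)\,\frac{dt}t\le C(\eta^2+\delta)k^d .
\]
Together with Lemma~\ref{lem:trace}, this yields
\[
\limsup_{k\to\infty}\Big|k^{-d}F(s)-\frac{\gamma_d}d\E(\varphi+s\psi)\Big|\le C\delta .
\]
Insert this and \eqref{eq:var} into \eqref{eq:subgrad}, and take $s=\pm\sqrt\delta$.
\end{proof}

\section{The effect of the random coefficient}\label{sec-4}
Lemma~\ref{lem:index} controls only the difference of two densities. We now show that for a random coefficient they cannot both be large in the same place.

An \emph{$r$-partition} is a smooth partition of unity $\psi_1,\dots,\psi_I\ge0$ on $\T$ in which each $\psi_i$ is supported in a ball $B_i$ of radius $r$. The \emph{overlap} of two finite-dimensional subspaces of $L^2(\T)$ is
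\[
\mathcal O(U,V)=\sum_{i=1}^I\min\big\{\tr(\psi_i\Pi_U),\ \tr(\psi_i\Pi_V)\big\}.
\]

\begin{proposition}\label{prop:overlap}
There is a constant $B\ge4$, depending only on $d$ and $s_0$, with the following property. For $\varphi\in C^\infty(\T)$ and $R\ge1$ there is $c_0>0$ such that, for each $\delta\in(0,1]$ and each $r$-partition with $r\le c_0\delta$, almost surely on the event $\|g\|_{C^2}\le R$,
\[
\mathcal O(U_\delta,V_\delta)\le16\,(N_{\delta/4}-N_{B\delta})+2\qquad\text{for all large integers }k.
\]
\end{proposition}

The proof compares $g$ with a nearby field $g_*$ and needs two deterministic lemmas. Fix $\delta$ and an $r$-partition, and put $t=\delta k/2$. Let $\|g_*\|_{C^2}\le R+1$. Let $L_*$ and $L_{*,\varphi}$ be the operators belonging to $g_*$. Let $U_*$ and $V_*$ be the spans of the right and left singular vectors of $L_{*,\varphi}$ with singular values at most $e^{-t}$.

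Each pair of these singular vectors solves an elliptic system whose lower-order coefficients are bounded by powers of $k$. Finitely many $W^{2,p}$ estimates and the bound $\dim U_*\le Ck^d$ therefore give, for unit vectors $u\in U_*$ and $v\in V_*$ and for large $k$,
\begin{equation}\label{eq:reg}
\|u\|_{C^1}+\|v\|_{C^1}\le k^C,\qquad \|L_{*,\varphi}u\|_{L^\infty}+\|L_{*,\varphi}^*v\|_{L^\infty}\le k^Ce^{-t}.
\end{equation}

We use the following theorem of Logunov and Malinnikova \cite{LM}. Let $y$ solve $\Div(\tilde A\nabla y)=0$ in the double $2\mathcal B$ of the unit ball $\mathcal B$, with $\tilde A$ symmetric, uniformly elliptic and Lipschitz. If $E\subset\mathcal B$ is measurable and $|E|\ge|\mathcal B|/2$, then
\begin{equation}\label{eq:LM}
\sup_{\mathcal B}|y|\le C\big(\sup_E|y|\big)^\vartheta\big(\sup_{2\mathcal B}|y|\big)^{1-\vartheta}.
\end{equation}
The constants $C$ and $\vartheta\in(0,1)$ depend only on $d$ and on the ellipticity and Lipschitz constants.

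If $r$ is small in terms of $R$ and $A_0$, the equation $L_*y_0=0$ has a solution on $2B_i$ with $1/2\le y_0\le2$ and $r|\nabla y_0|\le C$. For any other solution $y$, the quotient $y/y_0$ solves $\Div(y_0^2A_0\nabla(y/y_0))=0$. After scaling, \eqref{eq:LM} therefore holds on $B_i$ for solutions of $L_*y=0$, with constants independent of $r$.

\begin{lemma}\label{lem:product}
There is $c_0>0$ such that the following holds for $r\le c_0\delta$ and large $k$. If $u\in U_*$ and $v\in V_*$ are unit vectors with $\int\psi_iu^2\ge1/I$ and $\int\psi_iv^2\ge1/I$ for some $i$, then $|u(x)v(x)|\ge e^{-t}$ at some point $x$.
\end{lemma}
\begin{proof}
Let $z$ be the centre of $B_i$, and put $\kappa=(2\|\nabla\varphi\|_{L^\infty}+1)rk$. Choose $c_0$ so small that the discussion above applies and $t\ge10\kappa/\vartheta$. By \eqref{eq:reg}, for large $k$ the function $y_1=e^{k(\varphi-\varphi(z))}u$ satisfies
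\[
\sup_{B_i}|y_1|\ge e^{-\kappa},\qquad\sup_{2B_i}|y_1|\le e^\kappa,\qquad\sup_{2B_i}|L_*y_1|\le e^{\kappa-t}.
\]
Let $y_2$ solve $L_*y_2=L_*y_1$ in $2B_i$ with zero boundary values. Then $|y_2|\le Ce^{\kappa-t}$, and $y=y_1-y_2$ is an exact solution.

By \eqref{eq:LM}, the set where $|y|\le e^{-3\kappa/\vartheta}$ fills less than half of $B_i$ when $k$ is large. On the rest of $B_i$,
\[
|u|\ge e^{-\kappa}\big(e^{-3\kappa/\vartheta}-Ce^{\kappa-t}\big)\ge e^{-5\kappa/\vartheta}\ge e^{-t/2}.
\]
The same argument with the weight $-\varphi$ gives $|v|\ge e^{-t/2}$ on more than half of $B_i$. The two sets intersect.
\end{proof}

By \eqref{eq:L}, the derivative of the potential in a direction $w$ is
\begin{equation}\label{eq:qprime}
q'(g_*)w=-\tfrac12e^{-g_*}\big(-\Div(e^{g_*}A_0\nabla w)+2Ww\big).
\end{equation}
The next lemma finds one direction that couples many vectors of $U_*$ to $V_*$.

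\begin{lemma}\label{lem:direction}
There is $B_1\ge1$, depending only on $d$ and $s_0$, such that the following holds for $r\le c_0\delta$ and large $k$. There is $w\in\mathcal H$ with $\|w\|_{\mathcal H}=1$ for which the form
\[
(u,v)\mapsto\int\big(q'(g_*)w\big)\,uv\,dx\qquad\text{on }U_*\times V_*
\]
has at least $(\mathcal O(U_*,V_*)-1)/4$ singular values greater than or equal to $e^{-B_1t}$.
\end{lemma}
\begin{proof}
Write $\mathcal O_*=\mathcal O(U_*,V_*)$ and $m=\lfloor(\mathcal O_*+1)/2\rfloor$. We may assume $m\ge1$. We choose points $x_1,\dots,x_m$ one after another.

Let $U^l\subset U_*$ and $V^l\subset V_*$ consist of the functions that vanish at $x_1,\dots,x_{l-1}$. Each has codimension at most $l-1$. Since $\sum_i\psi_i=1$, it follows that
\[
\mathcal O(U^l,V^l)\ge\mathcal O_*-2(l-1)\ge1\qquad\text{for }l\le m .
\]
So for some $i$ both $\tr(\psi_i\Pi_{U^l})$ and $\tr(\psi_i\Pi_{V^l})$ are at least $1/I$. Dividing by the dimension, we find unit vectors $u\in U^l$ and $v\in V^l$ with $\int\psi_iu^2$ and $\int\psi_iv^2$ at least $ck^{-d}/I$. The proof of Lemma~\ref{lem:product} applies unchanged with this lower bound in place of $1/I$, because powers of $k$ are absorbed by $e^{rk}$. It gives a point $x_l$ with $|u(x_l)v(x_l)|\ge e^{-t}$.

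Let $\tilde u_l$ be the unit vector of $U^l$ orthogonal to $U^{l+1}$, and define $\tilde v_l$ in the same way. These vectors maximize $|u(x_l)|$ and $|v(x_l)|$ over unit vectors of $U^l$ and $V^l$. Hence $|\tilde u_l(x_l)\tilde v_l(x_l)|\ge e^{-t}$. Both families are orthonormal, and the matrices $(\tilde u_j(x_l))$ and $(\tilde v_j(x_l))$ are triangular. So the $m\times m$ matrix
\[
\Big(\sum_l\tilde v_i(x_l)\tilde u_j(x_l)\Big)_{i,j}
\]
has determinant at least $e^{-tm}$ in modulus. By \eqref{eq:reg} its norm is at most $k^C$. For large $k$, at least $m/2\ge(\mathcal O_*-1)/4$ of its singular values are therefore at least $e^{-3t}$.

It remains to replace the point masses by an admissible potential. Put $\ell=e^{-4t}$. Let $b$ be the sum of standard bumps of unit mass and radius $\ell$ centred at the points $x_l$. The operator in \eqref{eq:qprime} is invertible and has $C^1$ coefficients. By Schauder theory, $q'(g_*)w_0=b$ has a solution with $\|w_0\|_{C^{2,1/2}}\le Cm\ell^{-d-1}$. Let $w_1$ be the mollification of $w_0$ at scale $\ell^{2d+4}$. Using \eqref{eq:CM},
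\[
\|q'(g_*)w_1-b\|_{L^\infty}\le Cm\ell,\qquad\|w_1\|_{\mathcal H}\le Cm\,\ell^{-d-1-(2d+4)s_0}.
\]
By \eqref{eq:reg}, the form defined by $w_1$ differs from the form defined by the point masses by at most $k^C\ell\le e^{-3t}/2$ in norm. Take $w=w_1/\|w_1\|_{\mathcal H}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Put $\lambda=e^{-10B_1t}$ and $B=10B_1$, so that $\lambda^2=e^{-B\delta k}$. Let $\bar g$ be the mean of $g$, and let $\tilde g$ be an independent copy of $g-\bar g$. The fields
\[
g_1=\sqrt{1-\lambda^2}\,(g-\bar g)+\lambda\tilde g,\qquad g_2=\lambda(g-\bar g)-\sqrt{1-\lambda^2}\,\tilde g
\]
are independent copies of $g-\bar g$. With $g_*=\bar g+\sqrt{1-\lambda^2}\,g_1$ we have $g=g_*+\lambda g_2$.

By Fernique's theorem and the Borel--Cantelli lemma, almost surely $\|g_2\|_{C^2}\le k$ for all large integers $k$. If also $\|g\|_{C^2}\le R$, then $\|g_*\|_{C^2}\le R+1$ for large $k$, and in operator norm
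\begin{equation}\label{eq:pert}
L_\varphi=L_{*,\varphi}+\lambda h^2q'(g_*)g_2+O(\lambda^2),\qquad\|L_\varphi-L_{*,\varphi}\|\le C\lambda .
\end{equation}

\emph{Step 1: a random determinant.} Condition on $g_1$, and assume $\|g_*\|_{C^2}\le R+1$. Lemma~\ref{lem:direction} provides a direction $w$ and subspaces $U'\subset U_*$ and $V'\subset V_*$ of a common dimension $m'\ge(\mathcal O_*-1)/4$. On $U'\times V'$, all singular values of the form defined by $w$ are at least $e^{-B_1t}$. Put
\[
Z=\Pi_{V'}\big(L_{*,\varphi}+\lambda h^2q'(g_*)g_2\big)\big|_{U'} .
\]
Since $\|w\|_{\mathcal H}=1$, we can write $g_2=\xi w+g_3$, where $\xi$ is a standard normal variable independent of $g_3$. For fixed $g_3$, the determinant of $Z$ is a polynomial of degree $m'$ in $\xi$. Its leading coefficient has modulus at least $(\lambda h^2e^{-B_1t})^{m'}$.

By P\'olya's inequality, the real set where a monic polynomial of degree $m'\ge1$ has modulus at most $\tau^{m'}$ has length at most $4\tau$. Take $\tau=h^2$. Outside an event of probability at most $4k^{-2}$, and for large $k$,
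\[
|\det Z|\ge(\lambda h^4e^{-B_1t})^{m'}\ge\lambda^{9m'/8}.
\]
By the Borel--Cantelli lemma, we may assume this for all large $k$. Since $\|Z\|\le e^{-t}+C\lambda\le1$, at most $3m'/4$ singular values of $Z$ are smaller than $\theta=\lambda^{3/2}$. So at least $m'/4$ of them are at least $\theta$.

\emph{Step 2: the Schur complement.} Write $L_\varphi$ in blocks from $U_*\oplus U_*^\perp$ to $V_*\oplus V_*^\perp$:
\[
L_\varphi=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}
=\begin{pmatrix}I&M_{12}M_{22}^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}S&0\\0&M_{22}\end{pmatrix}
\begin{pmatrix}I&0\\M_{22}^{-1}M_{21}&I\end{pmatrix},
\]
where $S=M_{11}-M_{12}M_{22}^{-1}M_{21}$. The operator $L_{*,\varphi}$ is block diagonal. So \eqref{eq:pert} gives $\|M_{12}\|+\|M_{21}\|\le C\lambda$ and $\|M_{22}^{-1}\|\le2e^t$. The triangular factors therefore tend to the identity as $k\to\infty$.

The compression of $S$ to $U'$ and $V'$ equals $Z+O(\lambda^2e^t)=Z+o(\theta)$. Hence $S$ has at least $m'/4$ singular values larger than $\theta/2$. All singular values of $M_{22}$ are larger than $\theta/2$ as well. It follows that $N(\theta/4)\le\dim U_*-m'/4$. Since $\lambda^2\le\theta/4$,
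\begin{equation}\label{eq:lift}
\mathcal O_*\le16\,(\dim U_*-N_{B\delta})+1 .
\end{equation}

\emph{Step 3: return to $g$.} By \eqref{eq:pert}, $\dim U_*\le N(e^{-t}+C\lambda)\le N_{\delta/4}$. A unit vector $u\in U_\delta$ satisfies $\|L_{*,\varphi}u\|\le2e^{-2t}$, so $\|u-\Pi_{U_*}u\|\le2e^{-t}$. Since $\Pi_{U_*}\Pi_{U_\delta}\Pi_{U_*}\le\Pi_{U_*}$, we obtain
\[
\tr(\psi_i\Pi_{U_\delta})\le\tr(\psi_i\Pi_{U_*})+Ck^de^{-t}.
\]
The same holds for $V_\delta$ and $V_*$. Thus $\mathcal O(U_\delta,V_\delta)\le\mathcal O_*+1$ for large $k$, and \eqref{eq:lift} proves the claim.
\end{proof}

\section{Asymptotics of the local approximation errors}\label{sec-5}
Write $\mathcal N(k)=\#\{n\ge0:d_n\ge e^{-k}\}$ and $\Gamma=\gamma_d\Capa(\omega,\omega^*)$. We prove an integrated upper bound for $\mathcal N$ and a pointwise lower bound, and then combine them.

\subsection{The upper bound}
This half holds for every $g\in C^2$. Let $\varphi$ be admissible in the definition of the capacity, regarded as a function on $\T$. Choose $X'$ and $Y'$ in Lemma~\ref{lem:red} so that $\varphi=0$ on $X'$ and $\varphi=1$ on $Y'$. Then
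\[
\one_{X'}G_\varphi\one_{Y'}=k^2e^k\,\one_{X'}L^{-1}\one_{Y'} .
\]
For fixed $\eta$ and large $k$ it follows that $e^kd_n\le Ck^{-2}/\sigma_{n+1}\le\eta/\sigma_{n+1}$ for all $n$. By \eqref{eq:Dlog},
\[
\int_0^k\mathcal N(s)\,ds\le\sum_{n\ge0}\log^+(e^kd_n)\le\mathcal D_\eta(\varphi).
\]
Apply Lemma~\ref{lem:trace} and take the infimum over $\varphi$. This gives
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}k^{-d}\int_0^k\mathcal N(s)\,ds\le\frac\Gamma d .
\end{equation}

\subsection{The lower bound}
We need a smooth substitute for the capacity potential, with its sources inside $\omega$ and its sinks outside $\overline{\omega^*}$. It is constructed in Appendix~\ref{sec:A}.

\begin{lemma}\label{lem:weight}
For every $\epsilon>0$ there is a Morse function $\varphi\in C^\infty(\T)$ with $\max\varphi-\min\varphi\le1+\epsilon$ such that
\[
\|\Delta_d\varphi-(f_0-f_1)\|_{L^1}\le\epsilon,\qquad\int f_0\,dx\ge\Capa(\omega,\omega^*)-\epsilon ,
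\]
for some nonnegative $f_0\in C_c(\omega)$ and $f_1\in C_c(Y)$.
\end{lemma}

Fix $\epsilon>0$, $R\ge1$ and such a weight. Choose an open set $X$ with $\operatorname{supp}f_0\subset X\Subset\omega$. We work on the event $\|g\|_{C^2}\le R$. In this subsection the constants implied by $O(\epsilon)$ depend only on $d$.

\emph{Step 1: choice of a level.} By Lemma~\ref{lem:count} there is $C_2$, independent of $\delta$, such that $N_\delta\le C_2k^{d-1}$ for each $\delta>0$ and all large $k$. Fix an integer $J\ge1+2C_2/\epsilon$ and put $\delta_0=1$, $\delta_1=1/B$. Given $\delta_j$ with $1\le j<J$, make two choices.
\begin{itemize}
\item Choose an $r_j$-partition with $r_j\le c_0\delta_j$. Take $r_j$ so small that every ball of the partition that meets $\operatorname{supp}f_0$ lies in $X$, and every ball that meets $\operatorname{supp}f_1$ lies in $Y$.
\item Choose $\delta_{j+1}\le\delta_j/B$ so small that the errors in Lemma~\ref{lem:index} at level $\delta_{j+1}$, summed over the functions of this partition, are less than $\epsilon$.
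\end{itemize}
These choices are deterministic and independent of $k$. We have
\[
\sum_{j=1}^{J-1}(N_{\delta_{j+1}}-N_{\delta_{j-1}})\le2N_{\delta_J}\le2C_2k^{d-1}.
\]
So for each large $k$ there is an index $j$ with
\begin{equation}\label{eq:gap}
N_{\delta_{j+1}}-N_{\delta_{j-1}}\le\epsilon k^{d-1}.
\end{equation}
Let $U=U_{\delta_j}$ and $V=V_{\delta_j}$, and let $(\psi_i)$ be the $r_j$-partition.

\emph{Step 2: the two densities.} Put
\[
\mathsf u_i=k^{1-d}\tr(\psi_i\Pi_U),\qquad\mathsf w_i=k^{1-d}\tr(\psi_i\Pi_V),\qquad\mathsf f_i=\gamma_d\int\psi_i(f_0-f_1)\,dx .
\]
Apply Lemma~\ref{lem:index} at level $\delta_{j+1}$, and pass to level $\delta_j$ by \eqref{eq:gap}. With Lemma~\ref{lem:weight}, this gives
\[
\sum_i|\mathsf u_i-\mathsf w_i-\mathsf f_i|=O(\epsilon).
\]
Proposition~\ref{prop:overlap} and \eqref{eq:gap} give, almost surely for all large integers $k$,
\[
\sum_i\min\{\mathsf u_i,\mathsf w_i\}=O(\epsilon).
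\]
Now $\mathsf u_i=(\mathsf u_i-\mathsf w_i)^++\min\{\mathsf u_i,\mathsf w_i\}$, and likewise for $\mathsf w_i$. No $\psi_i$ meets the supports of both $f_0$ and $f_1$. Therefore
\[
\sum_i\Big|\mathsf u_i-\gamma_d\int\psi_if_0\,dx\Big|+\sum_i\Big|\mathsf w_i-\gamma_d\int\psi_if_1\,dx\Big|=O(\epsilon).
\]
In particular,
\begin{equation}\label{eq:loc}
\begin{gathered}
\dim U\ge(\Gamma-O(\epsilon))k^{d-1},\\
e_0:=\tr(\one_{\T\setminus X}\Pi_U)=O(\epsilon)k^{d-1},\qquad
e_1:=\tr(\one_{\T\setminus Y}\Pi_V)=O(\epsilon)k^{d-1}.
\end{gathered}
\end{equation}

\emph{Step 3: compression of the inverse.} By the definition of $e_0$, there is a subspace $U^\circ\subset U$ of codimension at most $2e_0$ on which $\|\one_Xu\|\ge\|u\|/\sqrt2$. Likewise, all but at most $2e_1$ of the $\dim V$ singular values of $\Pi_V\one_Y$ are at least $1/\sqrt2$. So there is a subspace $V^\circ\subset V$ of codimension at most $2e_1$, and a linear map $v\mapsto y$ on it, such that $v=\Pi_V\one_Yy$ and $\|y\|\le\sqrt2\|v\|$.

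Consider the vectors $v\in V^\circ\cap V_{\delta_{j-1}}$ with $G_\varphi v\in U^\circ$. By \eqref{eq:gap} and \eqref{eq:loc}, they form a space of dimension at least $(\Gamma-O(\epsilon))k^{d-1}$. For such $v$ we have $\|G_\varphi v\|\ge e^{\delta_{j-1}k}\|v\|$. Since $\|G_\varphi(I-\Pi_V)\|\le e^{\delta_jk}$,
\[
\|\one_XG_\varphi\one_Yy\|\ge\|\one_XG_\varphi v\|-e^{\delta_jk}\|y\|\ge\big(\tfrac12e^{\delta_{j-1}k}-e^{\delta_jk}\big)\|y\|\ge k^2\|y\|
\]
for large $k$. Finally,
\[
\one_XL^{-1}\one_Y=k^{-2}e^{k\varphi}(\one_XG_\varphi\one_Y)e^{-k\varphi}.
\]
So $\one_XL^{-1}\one_Y$ has at least $(\Gamma-O(\epsilon))k^{d-1}$ singular values greater than or equal to $e^{-(1+\epsilon)k}$.

By Lemma~\ref{lem:red}, $\mathcal N((1+\epsilon)k+C)\ge(\Gamma-O(\epsilon))k^{d-1}-1$ for all large integers $k$. Let $\epsilon\to0$ and $R\to\infty$ along sequences. Since $\mathcal N$ is nondecreasing, almost surely
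\begin{equation}\label{eq:lower}
\liminf_{k\to\infty}k^{1-d}\mathcal N(k)\ge\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau>1$. By monotonicity, \eqref{eq:upper} and \eqref{eq:lower},
\[
(\tau-1)k\,\mathcal N(k)\le\int_0^{\tau k}\mathcal N\,ds-\int_0^k\mathcal N\,ds\le\Big(\frac{\Gamma(\tau^d-1)}d+o(1)\Big)k^d .
\]
Letting $k\to\infty$ and then $\tau\to1$ gives $\limsup k^{1-d}\mathcal N(k)\le\Gamma$. With \eqref{eq:lower} this proves \eqref{eq:main}. Since $d_n$ is nonincreasing and $\Gamma>0$, \eqref{eq:main} is equivalent to \eqref{eq:intro}.
\end{proof}

\section{Examples}\label{sec-6}
We now take $A_0=I$, so that the coefficient is scalar. Suppose first that $\omega$ and $\omega^*$ are concentric balls with ratio of radii $\rho<1$. Then $\Capa(\omega,\omega^*)=|S^{d-1}|\log^{1-d}(1/\rho)$, and Theorem~\ref{thm:main} reads
\[
\log(1/d_n)\sim\log(1/\rho)\,\big(\tfrac12(d-1)!\,n\big)^{1/(d-1)} .
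\]
This is also the rate that spherical harmonics give for the Laplacian.

Concentric cubes are the geometry of \cite{BL,MSD,HMP}.

\begin{corollary}\label{cor:cubes}
Let $d=3$, and let $\omega$ and $\omega^*$ be concentric cubes with ratio of side lengths $\rho<1$. Under Assumption~\ref{ass} with $A_0=I$, almost surely
\[
d_n=\rho^{\,(b(\rho)+o(1))\sqrt n},\qquad\sqrt{\pi/6}\le b(\rho)\le1 ,
\]
where $b(\rho)$ depends only on $\rho$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $b(\rho)^{-2}=\Capa(\omega,\omega^*)\log^2(1/\rho)/(4\pi)$. A test function that is affine in $\log\|x\|_\infty$ between the cubes has energy $24\log^{-2}(1/\rho)$. Each ray from the centre meets the region between the cubes in an interval of the form $(r,r/\rho)$. H\"older's inequality on these intervals gives $\Capa(\omega,\omega^*)\ge4\pi\log^{-2}(1/\rho)$.
\end{proof}

The last example shows that ``almost surely'' cannot be dropped from Theorem~\ref{thm:main}.

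\begin{proposition}\label{prop:needle}
Let $\omega^*=(-1,1)^3$ and $\omega_\epsilon=(-\epsilon,\epsilon)^2\times(-l,l)$, where $l>0$ is a small absolute constant and $0<\epsilon<l$. For $A=I$,
\[
\liminf_{n\to\infty}\frac{\log(1/d_n)}{\sqrt n}\ge\Big(\frac12\log\frac l\epsilon\Big)^{1/2}.
\]
For every field in Assumption~\ref{ass} with $A_0=I$, however small its variance, the almost sure limit of the same quotient is at most an absolute constant.
\end{proposition}
\begin{proof}
Let $v$ be harmonic in $\omega^*$ with $\|v\|_{H^1}\le1$. Its Taylor coefficients at the origin satisfy $|c_\alpha|\le CC_0^{|\alpha|}$ with absolute constants. Choose $l$ with $2lC_0\le e^{-2}$, and so small that the series represents $v$ on $X'=2\omega_\epsilon$.

Given an integer $k$, put $m=\lceil k/\log(l/\epsilon)\rceil$. Impose the conditions $c_\alpha=0$ for $\alpha_1\in\{0,1\}$, $\alpha_2\le m$ and $|\alpha|\le k$. There are at most $2(m+1)(k+1)$ of them. For $\alpha_1\ge2$, the Laplace equation expresses $c_\alpha$ through $c_{\alpha-2e_1+2e_2}$ and $c_{\alpha-2e_1+2e_3}$. By induction on $\alpha_1$, we get $c_\alpha=0$ whenever $\alpha_1+\alpha_2\le m$ and $|\alpha|\le k$.

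On $X'$ we have $|c_\alpha x^\alpha|\le Ce^{-2|\alpha|}(\epsilon/l)^{\alpha_1+\alpha_2}$. The remaining terms therefore sum to at most $Ce^{-k}$. By Lemma~\ref{lem:red}, $d_n\le C_\epsilon e^{-k}$ for $n\ge2(m+1)(k+1)$, which proves the first claim.

For the second claim, let $\varphi$ be admissible for the capacity. On each slice $x_3=\mathrm{const}\in(-l,l)$, it vanishes at the centre and equals $1$ on the boundary of the square. Morrey's inequality in two dimensions with exponent $3$ bounds the integral of $|\nabla\varphi|^3$ over the slice from below by an absolute constant. So $\Capa(\omega_\epsilon,\omega^*)\ge c>0$ uniformly in $\epsilon$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusions}\label{sec-7}
We have determined the convergence rate of the optimal local spaces of the MS-GFEM for log-normal coefficients with $C^2$ realizations, in all dimensions $d\ge3$ and for arbitrary Lipschitz domains. The rate is almost surely given by the conformal capacity of the oversampling region, so the statistics of the field do not enter. The upper bound \eqref{eq:upper} holds for every realization. Random media thus attain the slowest rate that this bound allows, while special coefficients such as the constant one can converge faster.

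Several questions remain open. The proof uses $C^2$ regularity in the Liouville transform and relies on unique continuation, so it does not cover the exponential covariance or piecewise constant composites. It gives no estimate for the onset of the asymptotic regime. It also leaves open whether the limit exists for the Laplacian on a general pair of domains. By Proposition~\ref{prop:needle}, that limit cannot always be given by \eqref{eq:intro}.

\appendix
\section{Proof of Lemma~\ref{lem:weight}}\label{sec:A}
\begin{proof}
Choose smooth functions $\chi_0,\chi_1\ge0$ on $\T$ that are positive exactly on $\omega$ and on $Y$, respectively. For $M\ge1$ put
\[
\mathcal P(u)=M\int\big(\chi_0u^2+\chi_1(1-u)^2\big)\,dx .
\]
By weak compactness and lower semicontinuity in $W^{1,d}(\T)$, the infimum of $\E+\mathcal P$ tends, as $M\to\infty$, to the infimum of $\E$ over functions that equal $0$ almost everywhere on $\omega$ and $1$ almost everywhere on $Y$. Since both domains are Lipschitz, this is $\Capa(\omega,\omega^*)$. Fix $M$ so that $\inf(\E+\mathcal P)\ge\Capa(\omega,\omega^*)-\epsilon/2$.

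For $0<\tau\le1$, let $u$ minimize
\[
\frac1d\int w^d\,d\mu+\frac12\mathcal P(u),\qquad w=(\tau^2+|\nabla u|_x^2)^{1/2}.
\]
Truncation gives $0\le u\le1$, and comparison with a constant gives $\int w^d\,dx\le C$. Here and below, constants may depend on $M$ but not on $\tau$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\Div\big((\det A_0)^{-1/2}w^{d-2}A_0\nabla u\big)=F_0-F_1,\qquad F_0=M\chi_0u,\quad F_1=M\chi_1(1-u).
\end{equation}
Bounded solutions of this equation are $C^{1,\alpha}$ \cite{Tol}. Since $\tau>0$, Schauder theory then shows that $u$ is smooth.

Testing \eqref{eq:EL} with $1$ gives $\int F_0=\int F_1$. Testing it with $u$ then gives
\[
\int F_0\,dx=\int w^{d-2}|\nabla u|_x^2\,d\mu+\mathcal P(u)\ge\E(u)+\mathcal P(u)\ge\Capa(\omega,\omega^*)-\epsilon/2 .
\]

Differentiate \eqref{eq:EL} with respect to $x_i$ and test with $\partial_iu$. By Young's inequality,
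\[
\int w^{d-2}|D^2u|^2\,dx\le C\int w^d\,dx+C\int(1+|\nabla u|)|\nabla u|\,dx\le C .
\]
The vector fields under the divergence in \eqref{eq:EL} and in $\Delta_du$ differ by
\[
(\det A_0)^{-1/2}\big(w^{d-2}-|\nabla u|_x^{d-2}\big)A_0\nabla u .
\]
The derivatives of this expression with respect to $\nabla u$ and to $x$ are bounded by $C\tau^2w^{d-4}$ and $C\tau^2w^{d-3}$, respectively. Since $\tau\le w$, we have $\tau^2w^{d-4}\le\tau^{1/2}w^{d-5/2}$. By the Cauchy--Schwarz inequality,
\[
\|\Delta_du-(F_0-F_1)\|_{L^1}\le C\tau^{1/2}\Big(\int w^{d-2}|D^2u|^2\Big)^{1/2}\Big(\int w^{d-3}\Big)^{1/2}+C\tau^2\int w^{d-3}\le C\tau^{1/2}.
\]

Fix $\tau$ so that the right-hand side is at most $\epsilon/4$. Multiply $F_0$ and $F_1$ by cutoff functions to obtain $f_0\in C_c(\omega)$ and $f_1\in C_c(Y)$, with a total change of at most $\epsilon/4$ in $L^1$. Morse functions are dense in $C^2(\T)$, and $\Delta_d$ is continuous on this space. So a Morse function $\varphi$ sufficiently close to $u$ has all the required properties.
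\end{proof}

\end{document}
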